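\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}
\title{The random coupling closure of Burgers turbulence.\\
Uniqueness and critical dissipation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation for the velocity covariance in the Markovian
random coupling model of Burgers turbulence. We prove that every finite
energy datum has exactly one weak solution, also after the loss of
regularity, for any dissipation or none. For the critical dissipation
$(-\partial_x^2)^{1/2}$, which the theorems of Bardos, Penel, Frisch and
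Sulem do not cover, all solutions are smooth at positive times. More
generally, we find the exact condition on a nonlocal dissipation that
prevents blow-up. Finally, the inviscid solution is shown to lose energy
through a $k^{-2}$ range at all times after the blow-up.
\end{abstract}

\section*{Introduction}
The statistical theory of turbulence predicts that, without viscosity,
energy reaches infinite frequency in finite time and is lost from then
on. For a fluid equation it is hard to turn this into a theorem. One
reason is that the equation for the second moments of the velocity
involves the third moments, and so on.

A way around this difficulty is to couple many copies of the flow through
random coefficients. When the number of copies goes to infinity, the
second moments obey a closed equation. With coefficients that are white
in time this is the \emph{Markovian random coupling model} of Frisch,
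Lesieur and Brissaud~\cite{FLB}. Applied to the Burgers equation, it gives
for the covariance $U(t,x)$ of the velocity
\begin{equation}\label{e:U}
\partial_tU=-\partial_x^2\bigl[U(t,0)-U(t,x)\bigr]^2
-\nu(-\partial_x^2)^{\alpha}U ,
\end{equation}
where $U(t,\cdot)$ is of positive type and $U(t,0)$ is the energy. The
physical value is $\alpha=1$. The nonlinear term is formally conservative
and, unlike that of a shell model, it involves all triads of frequencies.
For $\nu=0$ the second derivative of $U$ at the origin explodes in finite
time, an event known as the \emph{energy catastrophe}.

The mathematical study of~\eqref{e:U} was started by Brauner, Penel and
Temam~\cite{BPT} and by Foias and Penel~\cite{FP}. The strongest results we
know are those of Bardos, Penel, Frisch and Sulem~\cite{BPFS}. They
construct global solutions in $L^\infty(0,\infty;H^{3/2-\epsilon})$ for
all $\nu\geq0$. They prove that smoothness persists if $\nu>0$ and
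$\alpha>\frac12$. For $\alpha<\frac12$ they prove that it persists if
$\nu$ is large, and that it is lost if $\nu$ is small, depending on the
datum.

Two questions remain. The first is what happens at $\alpha=\frac12$. The
second is whether the solution is still determined by its datum after the
catastrophe, and hence whether the inviscid limit exists and is
independent of the regularization. To our knowledge neither has been
answered. We settle both, assuming only that the initial energy is finite.

Section~\ref{s:model} sets up the equation for the energy spectrum, and
Section~\ref{s:uniq} deals with uniqueness. We measure the difference of
the square roots of two spectra in $L^2$ with weight $k^{-2}$. This is a
weighted Hellinger distance, and it turns out to be non-increasing. A
weighted $\ell^2$ distance between amplitudes, with the weight chosen to
cancel the terms of indefinite sign, was used for positive solutions of
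the dyadic model by Barbato, Flandoli and Morandin~\cite{BFM} and by
Barbato and Morandin~\cite{BM}. As in~\cite{BM}, we control the error at a
frequency cutoff by a time-integrated bound that comes from the energy
flux.

Sections~\ref{s:smooth}, \ref{s:region} and~\ref{s:critical} are about
regularity. They combine a one-sided estimate of Aronson--B\'enilan
type~\cite{AB} with the barrier method of Kiselev, Nazarov and
Volberg~\cite{KNV}, which was applied to the critical Burgers equation
in~\cite{KNS}. The shape of our barrier follows Dabkowski, Kiselev,
Silvestre and Vicol~\cite{DKSV}, who found the corresponding sharp
condition for the Burgers equation itself. Barriers with a jump at the
origin are due to Kiselev~\cite{Kis}. Section~\ref{s:inviscid} describes
the inviscid solution.

The main results are Theorems~\ref{t:uniq}, \ref{t:kolm},
\ref{t:critical}, \ref{t:sharp} and~\ref{t:inviscid}. They imply that
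\begin{enumerate}
\item for all $\nu\geq0$ and $\alpha\geq0$ the weak solution is unique,
and it converges to the inviscid one as $\nu\to0$;
\item for $\nu>0$ and $\alpha=\frac12$ it is smooth for all $t>0$;
\item for a nonlocal dissipation with monotone kernel and symbol $m$, all
smooth data stay smooth if and only if $\int_1^\infty m(k)k^{-2}dk=\infty$;
\item $\sup_x|\partial_xU(t,x)|^2\leq 2U(t,0)/(3t)$ for $0<\alpha\leq1$,
uniformly in $\nu\geq0$;
\item for $\nu=0$ the rate of energy loss $\Pi(t)$ is positive at every
time after the catastrophe, and the energy above frequency $N$ is then
asymptotic to $\sqrt{2\Pi(t)}/(\pi N)$.
\end{enumerate}
All of this concerns the closure of the Burgers equation. We make no
claim about the closure of the three-dimensional Navier--Stokes equations.

\section{Model}\label{s:model}
By Bochner's theorem $U(t,x)=\int\cos(kx)\,E_t(dk)$, where the
\emph{spectrum} $E_t$ is a finite, non-negative, even measure on $\R$. An
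atom at $k=0$ only adds to $U$ a term that is constant in $x$ and does not
enter the nonlinearity, so we discard it. Let $\M$ be the set of such
measures with no atom at $0$, and let $\|\cdot\|$ be the total variation
norm.

By a \emph{symbol} we mean a continuous even function
$m:\R\to[0,\infty)$. We study
\begin{equation}\label{e:E}
\partial_tE=k^2\,(E*E-2eE)-mE,\qquad e(t):=E_t(\R),
\end{equation}
which is the Fourier transform of~\eqref{e:U} when
$m(k)=\nu|k|^{2\alpha}$. It is convenient to define the truncated problems
at the same time. Let $I_R:=[-R,R]$ and $I_\infty:=\R$.

\begin{defi}
Let $R\in(0,\infty]$. An $R$-solution is a measurable family
$(E_t)_{t\geq0}$ in $\M$, carried by $I_R$ and with $e$ locally bounded,
such that the time-integrated form of~\eqref{e:E} holds on every bounded
Borel subset of $I_R$. A weak solution is an $\infty$-solution.
\end{defi}

A distributional solution of~\eqref{e:U} that is of positive type, with
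locally bounded energy, is a weak solution after a change on a null set of
times. This includes the solutions of~\cite{BPFS}. Notice that on bounded
sets of frequencies $t\mapsto E_t$ is locally Lipschitz in total
variation.

We will use throughout the structure function $v$ and an integrated form
of $U$,
\[
v(t,x):=\int(1-\cos kx)\,E_t(dk)=e(t)-U(t,x),\quad
V(t,x):=\int\frac{1-\cos kx}{k^2}\,E_t(dk).
\]
Since $N\int_0^{2/N}(1-\cos kx)\,dx\geq1$ for $|k|\geq N$, we have
\begin{equation}\label{e:tail}
E_t(|k|\geq N)\leq N\int_0^{2/N}v(t,x)\,dx .
\end{equation}
No energy inequality was required in the definition, because positivity
already implies it.

\begin{prp}\label{p:energy}
Let $E$ be an $R$-solution. For $0\leq s\leq t$ and $x\in\R$,
\begin{equation}\label{e:KH}
V(t,x)+\int_s^t\Bigl[v(r,x)^2+\int m(k)\frac{1-\cos kx}{k^2}E_r(dk)\Bigr]dr
\leq V(s,x),
\end{equation}
with equality if $R=\infty$. Moreover
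\begin{gather}
\label{e:energy}
e(t)+\int_s^t\!\!\int m\,dE_r\,dr\leq e(s),\\
\label{e:flux}
\int_0^\infty E_t(|k|\geq N)^2\,dt\leq\frac{3e(0)}{N^2}\qquad\text{for all }N>0 .
\end{gather}
\end{prp}
\begin{proof}
Test~\eqref{e:E} with $k^{-2}(1-\cos kx)\mathbf 1_{I_N}$, taking $N=R$ if
$R$ is finite and letting $N\to\infty$ otherwise. We have
\[
\int(1-\cos kx)\,(E*E-2eE)(dk)=e^2-U^2-2ev=-v^2 ,
\]
and a finite $R$ only removes part of the non-negative term $E*E$. This
proves~\eqref{e:KH}. Multiplying by $2/x^2$ and letting $x\to0$
gives~\eqref{e:energy}. Finally~\eqref{e:KH} yields
$\int_0^\infty v(t,x)^2dt\leq e(0)x^2/2$, so~\eqref{e:flux} follows
from~\eqref{e:tail} and the Cauchy--Schwarz inequality.
\end{proof}

The energy is non-increasing and lower semicontinuous, hence
right-continuous.

For $R<\infty$, the truncated problem is an ordinary differential equation
with locally Lipschitz right-hand side in the space of even measures on
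$I_R$ with no atom at $0$. The loss term is multiplication by a bounded
function and the gain term is non-negative, so positivity is preserved.
By~\eqref{e:energy} the solution is global. For $\mu\in\M$ we denote by
$E^R$ the $R$-solution with datum $\mathbf 1_{I_R}\mu$.

\section{Uniqueness}\label{s:uniq}
Let $E,F$ be finite non-negative measures, with densities $a,b$ with
respect to a common measure $\lambda$. Their geometric mean is
$\sqrt{EF}:=\sqrt{ab}\,\lambda$, which does not depend on $\lambda$. For
$E,F\in\M$ let
\[
d(E,F)^2:=\int\frac{(\sqrt a-\sqrt b)^2}{k^2}\,d\lambda\in[0,\infty].
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:TV}
\|\mathbf 1_{I_N}(E-F)\|\leq N\,d(E,F)\sqrt{2\|E\|+2\|F\|}.
\end{equation}

\begin{thm}\label{t:uniq}
Let $m$ be any symbol.
\begin{enumerate}
\item Every $\mu\in\M$ is the datum of exactly one weak solution.
\item If $E,F$ are weak solutions with symbols $m,\tilde m$ and energies
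$e,f$, then
\begin{multline}\label{e:contr}
d(E_t,F_t)^2+\frac12\int_0^t(e-f)^2ds\\
\leq d(E_0,F_0)^2+\int_0^t\!\!\int\frac{(\sqrt m-\sqrt{\tilde m})^2}{k^2}
\,d\sqrt{E_sF_s}\,ds .
\end{multline}
\item Let $m_j\to m$ locally uniformly, and let $E^j,E$ be the
corresponding solutions with the same datum. Then for all finite $N,T$,
\[
\sup_{t\leq T}\|\mathbf 1_{I_N}(E^j_t-E_t)\|\to0,\qquad
\int_0^T\|E^j_t-E_t\|^2dt\to0 .
\]
\end{enumerate}
\end{thm}

The weight $k^{-2}$ has a simple meaning. The measure $k^{-2}E$ solves a
coagulation equation in which sizes $p$ and $q$, of either sign, merge at
a rate proportional to $p^2q^2$. So $k^{-2}E$ counts particles. All three
statements will follow from the next lemma.

\begin{lem}\label{l:comp}
Let $R\leq R'\leq\infty$. Let $E$ be an $R$-solution with symbol $m$ and
$F$ an $R'$-solution with symbol $\tilde m$, and put
$G_t:=\sqrt{E_tF_t}$. Then~\eqref{e:contr} holds with the additional term
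\[
2\int_0^t(G_s*G_s)(|k|>R)\,ds
\]
on the right-hand side.
\end{lem}
\begin{proof}
\emph{Step 1. The geometric mean is a supersolution.}

\noindent We recall the classical formula
\[
\sqrt{EF}(B)=\inf_{\varphi>0}\ \frac12\int_B\bigl(\varphi\,dE+\varphi^{-1}dF\bigr),
\]
where $\varphi$ runs over Borel functions. It shows that the geometric
mean is superadditive in the pair $(E,F)$, for sums and for integrals of
measures. It also shows that
\begin{equation}\label{e:conv}
\sqrt{(E*E)(F*F)}\geq\sqrt{EF}*\sqrt{EF},
\end{equation}
because
$\varphi(p+q)a(p)a(q)+\varphi(p+q)^{-1}b(p)b(q)\geq2\sqrt{ab}(p)\sqrt{ab}(q)$.

Fix a bounded Borel set $B\subset I_R$. On $B$, for $s\leq t$,
\[
E_t=\exp\Bigl(-\!\int_s^t(2k^2e+m)\Bigr)E_s
+\int_s^t\exp\Bigl(-\!\int_r^t(2k^2e+m)\Bigr)k^2\,E_r*E_r\,dr ,
\]
and likewise for $F$. Let $\gamma:=k^2(e+f)+(m+\tilde m)/2$.
Superadditivity and~\eqref{e:conv} give
\[
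G_t\geq\exp\Bigl(-\!\int_s^t\gamma\Bigr)G_s
+\int_s^t\exp\Bigl(-\!\int_r^t\gamma\Bigr)k^2\,G_r*G_r\,dr .
\]
On $B$ the function $\gamma$ is bounded. Moreover $E$ and $F$ are
Lipschitz in time, so $G$ is $\frac12$-H\"older in total variation. Hence,
for $t-s\leq1$,
\[
G_t(B)-G_s(B)\geq\int_s^t\!\!\int_B(k^2G_r*G_r-\gamma G_r)\,dr-C(t-s)^{3/2}.
\]
Summing over finer and finer partitions removes the last term. Thus
$\partial_tG\geq k^2G*G-\gamma G$ on $I_R$. Here and below, inequalities
for time derivatives are meant in integrated form on bounded sets.

\smallskip\emph{Step 2. The difference.}

\noindent Let $D:=E+F-2G\geq0$, so that $d(E,F)^2=\int k^{-2}dD$, and let
\[
Q:=E*E+F*F-2G*G-2eE-2fF+2(e+f)G .
\]
Since $mE+\tilde mF\geq2\sqrt{m\tilde m}\,G$, Step 1 gives on $I_R$
\[
\partial_tD\leq k^2Q-mE-\tilde mF+(m+\tilde m)G
\leq k^2Q+(\sqrt m-\sqrt{\tilde m})^2G .
\]
Outside $I_R$ we have $E=G=0$ and $D=F$, so there
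\[
\partial_tD\leq k^2(F*F-2fF)\leq k^2(Q+2G*G).
\]
Integrate these inequalities against $k^{-2}$ on $\{1/N<|k|<N\}$ and let
$N\to\infty$. The measures $Q_s$ are bounded in total variation, so their
contribution converges to $\int_0^tQ_s(\R\setminus\{0\})\,ds$. All the
other terms converge monotonically.

None of $E,F,G$ charges the origin, so $Q(\{0\})\geq0$ by~\eqref{e:conv}.
With $g:=G(\R)$ we conclude that
\begin{align*}
Q(\R\setminus\{0\})\leq Q(\R)&=e^2+f^2-2g^2-2e^2-2f^2+2(e+f)g\\
&=-(e-g)^2-(f-g)^2\leq-\tfrac12(e-f)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
The case $R=R'=\infty$ of the lemma is statement 2. With $m=\tilde m$ and
$E_0=F_0$ it gives uniqueness.

Let $e_0:=\|\mu\|$ and $R<\infty$. Apply the lemma to $E^R$ and to an
$R'$-solution $F$ with the same symbol and with datum
$\mathbf 1_{I_{R'}}\mu$. We have
\[
(G*G)(|k|>R)\leq2e_0\sqrt{E^R(|k|>R/2)\,F(|k|>R/2)},
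\]
so~\eqref{e:flux} yields
\begin{equation}\label{e:cauchy}
d(E^R_t,F_t)^2\leq\frac{e_0}{R^2}+\frac{14\,e_0^{3/2}\sqrt t}{R}.
\end{equation}
Take $F=E^{R'}$. By~\eqref{e:TV}, as $R\to\infty$ the measures $E^R_t$
converge in total variation on bounded sets, locally uniformly in $t$, to
some $E_t\in\M$ of mass at most $e_0$. By Fatou's lemma $E$ also
satisfies~\eqref{e:flux}. It follows that
$\int_0^T\|E^R_t-E_t\|^2dt\to0$. This is enough to pass to the limit in
$E*E$ and in $eE$, so $E$ is a weak solution.

For statement 3, observe that~\eqref{e:cauchy} also holds for $R'=\infty$
and does not depend on the symbol. For fixed $R$, the truncated solutions
with symbols $m_j$ converge to the one with symbol $m$, by Gronwall's
lemma. This proves the first limit, and the second follows again
from~\eqref{e:flux}.
\end{proof}

\section{Smooth solutions}\label{s:smooth}
From now on we consider \emph{L\'evy symbols}, by which we mean
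\[
m(k)=2\int_0^\infty(1-\cos ky)K(y)\,dy,
\]
with $K\geq0$ non-increasing and $\int_0^\infty\min(1,y^2)K(y)\,dy<\infty$.
Examples are $m=0$ and $m=\nu|k|^{2\alpha}$ with $0<\alpha<1$. The
corresponding operator is
\[
\Lop\phi(x)=\int_0^\infty\bigl[2\phi(x)-\phi(x+y)-\phi(x-y)\bigr]K(y)\,dy .
\]

Let $M_p(t):=\int|k|^pE_t(dk)$. We call a datum \emph{smooth} if all its
moments are finite. We call a solution smooth on an interval if all the
$M_p$ are locally bounded there. In that case all derivatives of $U$ are
bounded, locally uniformly in $t$, and equality holds in~\eqref{e:energy}.
Moreover, for $n\geq1$,
\begin{align}
M_{2n}'&=\sum_{j=1}^n\binom{2n+2}{2j}M_{2j}M_{2n+2-2j}-\int mk^{2n}dE\notag\\
&\leq4^{n+1}M_2M_{2n}-\int mk^{2n}dE,\label{e:mom}
\end{align}
by log-convexity of the moments. For $n=1$ the sum is $6M_2^2$, which is
the classical source of the catastrophe.

\begin{prp}\label{p:local}
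Let $E$ be a weak solution with $M_2(s)<\infty$. Every even moment that is
finite at time $s$ is locally bounded on $[s,s+1/(6M_2(s)))$. In
particular a solution with smooth datum is smooth as long as $M_2$ stays
bounded.
\end{prp}
\begin{proof}
By uniqueness, after time $s$ the solution is the limit of the truncated
solutions with datum $E_s$. For these, the first line of~\eqref{e:mom}
holds as an upper bound. Hence $M_2'\leq6M_2^2$ and
$M_{2n}'\leq4^{n+1}M_2M_{2n}$. The resulting bounds pass to the limit by
Fatou's lemma.
\end{proof}

For a smooth solution,
\begin{equation}\label{e:v}
\partial_tv=\partial_x^2(v^2)-\Lop v+e'(t).
\end{equation}
The last term is the only nonlocal effect of the nonlinearity, and it
disappears on differentiation. With $w:=v_x$ and $z:=v_{xx}$,
\begin{align}
\label{e:w}
w_t&=2vw_{xx}+6ww_x-\Lop w,\\
\label{e:z}
z_t&=2vz_{xx}+8wz_x+6z^2-\Lop z .
\end{align}
Notice that $0\leq v\leq2e$, that $w$ is odd, and that $|z|\leq z(t,0)=M_2$.

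\begin{lem}\label{l:AB}
If $E$ is smooth on $[0,T)$, then for $0<t<T$
\begin{equation}\label{e:AB}
v_{xx}(t,\cdot)\geq-\frac1{6t},\qquad
|v_x(t,\cdot)|\leq\sqrt{\frac{2e(t)}{3t}} .
\end{equation}
\end{lem}
\begin{proof}
The function $\zeta(t):=\inf_xz(t,x)$ is locally Lipschitz. Fix $t>0$ and
a minimizing sequence $x_j$. Since all derivatives of $z$ are bounded,
along this sequence
\[
z_x\to0,\qquad\liminf z_{xx}\geq0,\qquad\limsup\Lop z\leq0 .
\]
Then $\liminf z_t(t,x_j)\geq6\zeta(t)^2$ by~\eqref{e:z}. Hence
$\zeta(t-h)\leq\zeta(t)-6h\zeta(t)^2+O(h^2)$ as $h\downarrow0$. So
$\zeta'\geq6\zeta^2$ almost everywhere, which gives $\zeta(t)\geq-1/(6t)$.

It follows that $2e(t)\geq v(t,x+h)\geq hw(t,x)-h^2/(12t)$ for all
$h\in\R$. The choice $h=6tw(t,x)$ gives the second bound.
\end{proof}

\section{The invariant region}\label{s:region}
We now look for an upper bound on $w(t,x)$, $x>0$, that is preserved by
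the evolution and vanishes linearly at $x=0$. Such a bound controls $M_2$.
Let $\bar K(x):=\int_x^\infty K$. For $0<\delta\leq\ell$ and $x\geq0$
define
\[
\omega(x):=\frac1{12}\int_0^{\min(x,\ell)}\bar K\bigl(2\max(y,\delta)\bigr)\,dy .
\]
This function is bounded, non-decreasing and concave. It is locally
$C^{1,1}$ on $(0,\ell)$, and $\omega(x)\leq x\bar K(2\delta)/12$.

\begin{lem}\label{l:barrier}
Let $E$ be smooth on $[s,T)$, with $|w|\leq W$ there. Suppose that
$\bar K(2\ell)>0$ and $\omega(\ell)\geq W$. If $b_0\geq0$ and
$w(s,x)\leq\omega(x)+b_0$ for all $x>0$, then
\[
w(t,x)\leq\omega(x)+b_0\exp\bigl(-\bar K(2\ell)(t-s)\bigr)
\qquad\text{for all }x>0,\ t\in[s,T).
\]
\end{lem}
\begin{proof}
\emph{Step 1. The dissipation on the barrier.}

\noindent Extend $\omega$ as an odd function. Fix $x\in(0,\ell)$ and put
$X:=\max(x,\delta)$ and $\kappa:=\bar K(2X)$. Then $\omega'(x)=\kappa/12$
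and $\kappa\geq\bar K(2\ell)$.

The integrand in $\Lop\omega(x)$ is non-negative. For $y\leq x$ this is
concavity, and for $y>x$ it follows from
$\omega(y+x)-\omega(y-x)\leq\omega(2x)\leq2\omega(x)$. If $y\geq2X$ then
$y-x\geq y/2\geq\delta$, so $\omega'\leq\bar K(y)/12$ to the right of
$y-x$. Since $\omega(x)\geq x\kappa/12$, for these $y$
\[
\omega(y+x)-\omega(y-x)\leq\frac{2x\bar K(y)}{12}
\leq2\omega(x)\frac{\bar K(y)}{\kappa}.
\]
Therefore
\[
\Lop\omega(x)\geq2\omega(x)\int_{2X}^\infty
\Bigl(1-\frac{\bar K(y)}\kappa\Bigr)K(y)\,dy=\kappa\,\omega(x).
\]
Also $\Lop\,\mathrm{sgn}(x)=2\bar K(x)\geq2\kappa$. Hence, for $b>0$ and
$B:=\omega+b\,\mathrm{sgn}$, at the point $x$ we have
\begin{equation}\label{e:super}
6BB'-\Lop B\leq\tfrac12(\omega+b)\kappa-(\omega+2b)\kappa
\leq-\tfrac32\,b\,\bar K(2\ell).
\end{equation}

\smallskip\emph{Step 2. There is no first contact.}

\noindent Let $\eta>0$ and $b(t):=(b_0+\eta)\exp(-\bar K(2\ell)(t-s))$. The
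strict inequality $w<\omega+b(t)$ holds for $t=s$, for $x=0$ and for
$x\geq\ell$. If it ever fails, there is a first time $t$ and a point
$x\in(0,\ell)$ where equality holds. At this point
\[
w_t\geq b'(t),\qquad w=B,\qquad w_x=B',\qquad w_{xx}\leq0,
\]
the last inequality by concavity of $\omega$.

The function $q:=B-w(t,\cdot)$ is bounded, odd and non-negative on
$(0,\infty)$, and it vanishes to second order at $x$. Since $K$ is
non-increasing,
\[
\Lop q(x)=-\int_0^\infty q(\xi)\bigl[K(|x-\xi|)-K(x+\xi)\bigr]d\xi\leq0 .
\]
So $\Lop w\geq\Lop B$ at $x$. Using $v\geq0$, \eqref{e:w}
and~\eqref{e:super}, we get $w_t\leq-\frac32b\bar K(2\ell)<b'(t)$, a
contradiction. Now let $\eta\to0$.
\end{proof}

The lemma is useful when $\omega(\ell)$ can be made large by taking
$\delta$ small, that is, when
\begin{equation}\label{e:div}
\int_0^1\bar K(x)\,dx=\infty .
\end{equation}
We have $\int_0^1\bar K=\int_0^\infty\min(y,1)K(y)\,dy$. Also
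$\int_1^\infty(1-\cos ky)k^{-2}dk$ is bounded in $y$, and is comparable to
$y$ for $y\leq1$. So~\eqref{e:div} is equivalent to
$\int_1^\infty m(k)k^{-2}dk=\infty$.

\begin{prp}\label{p:global}
If~\eqref{e:div} holds, every solution with smooth datum is smooth on
$[0,\infty)$.
\end{prp}
\begin{proof}
We may assume that the datum is not zero. Let the solution be smooth on
$[0,T)$, with $T<\infty$. By Lemma~\ref{l:AB}, $|w|$ is bounded on $[0,T)$
by some $W>0$. Choose $\ell\leq W/M_2(0)$ with $\bar K(2\ell)>0$, and then
$\delta$ such that $\omega(\ell)\geq W$. By concavity,
\[
\omega(x)\geq\min(W,M_2(0)x)\geq w(0,x)\qquad\text{for }x>0 .
\]
Lemma~\ref{l:barrier} with $b_0=0$ gives
$M_2(t)=w_x(t,0)\leq\bar K(2\delta)/12$ on $[0,T)$. By
Proposition~\ref{p:local} the solution is smooth beyond $T$.
\end{proof}

This provides smooth approximations of every weak solution, and so
Lemma~\ref{l:AB} extends to all of them.

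\begin{thm}\label{t:kolm}
Let $m$ be a L\'evy symbol, or $m=\nu k^2$. Every weak solution
satisfies~\eqref{e:AB} for all $t>0$, in the sense of distributions in
$x$. In particular
\begin{equation}\label{e:kolm}
E_t(|k|\geq N)\leq\frac2N\sqrt{\frac{2e(t)}{3t}} .
\end{equation}
\end{thm}
\begin{proof}
Inequality~\eqref{e:kolm} follows from~\eqref{e:AB} and~\eqref{e:tail}.
Suppose that solutions $E^j$ with bounded energies satisfy~\eqref{e:AB},
and that $E^j_t\to E_t$ in total variation on bounded sets.
By~\eqref{e:kolm}, $\|E^j_t-E_t\|\to0$ for every $t>0$. Then
$v^j(t,\cdot)\to v(t,\cdot)$ uniformly and $e^j(t)\to e(t)$, so $E$
satisfies~\eqref{e:AB}.

We apply this remark three times. If~\eqref{e:div} holds, we take the weak
solutions with data $\mathbf 1_{I_j}\mu$. They are smooth by
Proposition~\ref{p:global}, and they converge by~\eqref{e:contr}
and~\eqref{e:TV}. A general L\'evy symbol $m$ is the limit of $m+|k|/j$,
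which satisfies~\eqref{e:div}, and we use statement 3 of
Theorem~\ref{t:uniq}. In the same way, $\nu k^2$ is the limit of
$\nu|k|^{2\alpha}$ as $\alpha\uparrow1$.
\end{proof}

\section{Critical dissipation}\label{s:critical}
The symbol $\nu|k|$ satisfies~\eqref{e:div}, so
Proposition~\ref{p:global} already shows that smoothness persists at
$\alpha=\frac12$. The jump in the barrier allows us to drop all
assumptions on the datum.

\begin{thm}\label{t:critical}
Let $m=\nu|k|$ with $\nu>0$. Every weak solution is smooth on
$(0,\infty)$. If the datum is smooth, it is smooth on $[0,\infty)$.
\end{thm}
\begin{proof}
Fix $s>0$ and $e_0>0$. We will show that, for smooth data of energy at
most $e_0$, each $M_{2n}$ is bounded on $[4s,\infty)$ by a constant
depending only on $n,s,e_0,\nu$. The theorem then follows by Fatou's
lemma, using the data $\mathbf 1_{I_j}\mu$. The constants below depend
only on these parameters.

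Here $K(y)=\nu/(\pi y^2)$ and $\bar K(y)=\nu/(\pi y)$, so
\[
\omega(\ell)=\frac\nu{24\pi}\Bigl(1+\log\frac\ell\delta\Bigr).
\]
Let $W:=\sqrt{2e_0/(3s)}$, which bounds $|w|$ for $t\geq s$. For any
$\ell>0$, apply Lemma~\ref{l:barrier} with $\delta=\ell\exp(-24\pi W/\nu)$
and $b_0=W$. We get
\[
w(t,x)\leq C\,\frac x\ell+W\exp\Bigl(-\frac{\nu s}{2\pi\ell}\Bigr),
\qquad x>0,\ t\geq2s .
\]
The choice $\ell=\sqrt x$ gives $w\leq C\sqrt x$, hence
$v\leq C|x|^{3/2}$. By~\eqref{e:tail}, $M_{5/4}\leq C$ for $t\geq2s$.

H\"older's inequality gives $M_2\leq M_{5/4}^{4/7}M_3^{3/7}$, so
\[
M_2'=6M_2^2-\nu M_3\leq6M_2^2-cM_2^{7/3},\qquad t\geq2s .
\]
Since $7/3>2$, this bounds $M_2$ for $t\geq3s$ regardless of $M_2(2s)$.
For $t\geq3s$, \eqref{e:mom} and H\"older's inequality now give
\[
M_{2n}'\leq CM_{2n}-\nu e_0^{-1/(2n)}M_{2n}^{1+1/(2n)},
\]
which bounds $M_{2n}$ for $t\geq4s$ in the same way.
\end{proof}

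The next result locates the threshold exactly.

\begin{thm}\label{t:sharp}
For a L\'evy symbol $m$ the following are equivalent.
\begin{enumerate}
\item $\int_1^\infty m(k)k^{-2}dk=\infty$.
\item Every solution with smooth datum is smooth on $[0,\infty)$.
\item Every weak solution satisfies~\eqref{e:energy} with equality, for
all $0\leq s\leq t$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume statement 1. Then statement 2 is Proposition~\ref{p:global}. To
prove statement 3, fix $s>0$ and let $W:=\sqrt{2e(0)/(3s)}$. For small
$\ell$ choose $\delta$ such that $\omega(\ell)\geq W$. Apply
Lemma~\ref{l:barrier}, with $b_0=W$, to the solutions with data
$\mathbf 1_{I_j}\mu$. Integrating in $x$ and letting $j\to\infty$, we find
\[
\frac{v(t,x)}x\leq\frac{\bar K(2\delta)}{24}\,x+W\exp\bigl(-s\bar K(2\ell)\bigr),
\qquad x>0,\ t\geq2s .
\]
Since $\bar K(0+)=\infty$, it follows that $v(t,x)/x\to0$ as $x\to0$,
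uniformly for $t\geq2s$. Multiply the equality~\eqref{e:KH} by $2/x^2$ and
let $x\to0$. This gives equality in~\eqref{e:energy} between any two times
larger than $2s$. Since $s$ is arbitrary and $e$ is right-continuous,
statement 3 follows.

Now assume that statement 1 fails, so that $\int_0^1yK(y)\,dy<\infty$.
Take $U(0,x)=A\cos x$. The truncated solutions, and hence the solution,
are carried by $\Z\setminus\{0\}$. So~\eqref{e:flux} with $N=1$ gives
$\int_0^\infty e^2dt\leq3A$. As $e$ is non-increasing, $e(12/A)\leq A/2$.

On the other hand, by Theorem~\ref{t:kolm},
\[
\int m\,dE_t=2\int_0^\infty v(t,y)K(y)\,dy
\leq2\sqrt{\frac{2A}{3t}}\int_0^1yK(y)\,dy+4A\bar K(1).
\]
The integral of the right-hand side over $0<t<12/A$ does not depend on
$A$. For large $A$ it is less than $A/2$, so~\eqref{e:energy} is strict.
Then statement 3 fails, and so does statement 2, because smooth solutions
satisfy the energy equality.
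\end{proof}

\section{The energy catastrophe}\label{s:inviscid}
In this section $m=0$ and the datum is not zero. By Theorem~\ref{t:kolm},
for $t>0$ the function $v(t,\cdot)$ is Lipschitz and semiconvex. So we can
define
\[
\sigma(t):=\lim_{x\downarrow0}\frac{v(t,x)}x\geq0,\qquad
\Pi(t):=2\sigma(t)^2 .
\]
Let $T_*:=1/(6M_2(0))$, with $T_*=0$ if $M_2(0)=\infty$.

\begin{thm}\label{t:inviscid}
The inviscid solution satisfies
\begin{equation}\label{e:Pi}
e(t)=e(0)-\int_0^t\Pi(r)\,dr .
\end{equation}
The function $t^2\Pi(t)$ is non-decreasing. It is zero for $t<T_*$ and
positive for $t>T_*$. For every $t>T_*$,
\begin{equation}\label{e:tauber}
\lim_{N\to\infty}N\,E_t(|k|>N)=\frac{\sqrt{2\Pi(t)}}{\pi}.
\end{equation}
\end{thm}
\begin{proof}
Here~\eqref{e:KH} reads $V_t=-v^2$. Multiply by $2/x^2$ and let $x\to0$,
using~\eqref{e:AB} for domination. We obtain $e(s)-e(t)=\int_s^t\Pi$ for
$0<s\leq t$. Letting $s\to0$ gives~\eqref{e:Pi}.

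\smallskip\emph{Step 1. Once started, the dissipation does not stop.}

\noindent Since $V_{xx}=e-v$, we have $v_t=(v^2)_{xx}-2\sigma^2$ in the
sense of distributions. For $x>0$, semiconvexity gives
$v_x\geq\sigma-x/(6t)$, and hence $v_x^2\geq\sigma^2-\sigma x/(3t)$.
Therefore, on $x>0$,
\[
v_t=2vv_{xx}+2v_x^2-2\sigma^2\geq-\frac{v+2\sigma x}{3t}.
\]
Integrate in time. The resulting inequality holds for every $x>0$, by
continuity in $x$. Dividing by $x$ and letting $x\to0$, we get
\[
\sigma(t)-\sigma(s)\geq-\int_s^t\frac{\sigma(r)}r\,dr,\qquad0<s\leq t .
\]
So $t\sigma(t)$ is non-decreasing. In particular there is
$T\in[0,\infty]$ such that $\sigma=0$ on $(0,T)$ and $\sigma>0$ on
$(T,\infty)$.

\smallskip\emph{Step 2. $T\geq T_*$.}

\noindent Suppose $T_*>0$. By Proposition~\ref{p:local}, $M_2$ is locally
bounded on $[0,T_*)$. There $v\leq M_2x^2/2$, so $\sigma=0$ and
$T\geq T_*$. We will also need that $M_2$ explodes at $T_*$. From
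$V_t=-v^2$,
\[
\frac d{dt}\int\frac{4(1-\cos kx)^2}{k^2x^4}\,E_t(dk)
=\frac{2v(t,2x)^2-8v(t,x)^2}{x^4}.
\]
Integrating in time and letting $x\to0$, dominated convergence gives
$M_2'=6M_2^2$ on $[0,T_*)$. Hence $M_2(t)=1/(6(T_*-t))$.

\smallskip\emph{Step 3. $T\leq T_*$.}

\noindent Suppose $T>0$. On $[0,T)$ the energy is constant, so
$y:=ex^2/2-V$ satisfies $y_t=v^2$. Moreover $y_{xx}=v$, and $y=y_x=0$ at
$x=0$. Fix $x>0$ and let
\[
Y(t):=\int_0^xy(t,\xi)\,d\xi=\frac12\int_0^x(x-\xi)^2v(t,\xi)\,d\xi .
\]
By the Cauchy--Schwarz inequality, $Y'=\int_0^xv^2\,d\xi\geq20Y^2/x^5$.
Since $Y$ is finite on $[0,T)$, this forces
\[
Y(s)\leq\frac{x^5}{20(T-s)},\qquad0\leq s<T .
\]
By Fatou's lemma $\liminf_{x\to0}Y(s)/x^5\geq M_2(s)/120$. So
$M_2(s)\leq6/(T-s)$ for $0\leq s<T$. If $T>T_*$, this contradicts Step 2
when $T_*>0$, and contradicts $M_2(0)=\infty$ when $T_*=0$.

\smallskip\emph{Step 4. The tail of the spectrum.}

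\noindent We use Pitman's Tauberian theorem with index one
\cite[Theorem~8.1.10]{BGT}. It states that, for a finite non-negative
measure $E$ and $\sigma>0$, one has $\int(1-\cos kx)\,E(dk)\sim\sigma x$ as
$x\downarrow0$ if and only if $E(|k|>N)\sim2\sigma/(\pi N)$ as
$N\to\infty$. This is~\eqref{e:tauber}.
\end{proof}

By statement 3 of Theorem~\ref{t:uniq}, this solution is the limit of
every family of regularizations whose symbols tend to zero locally
uniformly, hyperviscosity included. For the usual ones we can say more.

\begin{cor}
Let $E^\nu$ be the solution with symbol $\nu|k|^{2\alpha}$, where
$0<\alpha\leq1$, and let $E$ be the inviscid solution with the same
non-zero datum. Then $\|E^\nu_t-E_t\|\to0$ as $\nu\to0$, for every $t>0$.
The energy lost up to time $t$ has a limit, which is positive if and only
if $t>T_*$. For $\alpha=1$,
\[
d(E^\nu_t,E_t)^2+\frac12\int_0^t(e^\nu-e)^2ds\leq\nu\,e(0)\,t .
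\]
\end{cor}
\begin{proof}
The convergence follows from Theorem~\ref{t:uniq} and from the
bound~\eqref{e:kolm}, which is uniform in $\nu$. The limit of the energy
lost is $\int_0^t\Pi$, so the second claim follows from
Theorem~\ref{t:inviscid}. The last inequality is~\eqref{e:contr} with
$m=\nu k^2$ and $\tilde m=0$, since $\sqrt{E^\nu_sE_s}$ has mass at most
$e(0)$.
\end{proof}

\end{document}
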